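\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\V}{\mathcal V}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{\textbf{A short proof of the endpoint maximal estimate\\ for the half-wave propagator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, the same for all \(d\ge2\), of the estimate
\[
 \Bigl\|\sup_{t\in\R}|e^{it\sqrt{-\Delta}}f|\Bigr\|_{L^{2(d+1)/(d-1)}(\R^d)}
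 \le C_d\norm{f}_{\dot H^{d/(d+1)}(\R^d)}
\]
of An--Li--Wang and Lee--Zhao. The triangle inequality in polar coordinates
removes the time variable. What remains follows from H\"older's inequality
and the classical mixed-norm form of the Stein--Tomas theorem, whose proof
is included.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Fix \(d\ge2\), and write
\[
 U(t)f(x)=e^{it\sqrt{-\Delta}}f(x)
 =(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|)}\widehat f(\xi)\dd\xi .
\]
Throughout the paper,
\begin{equation}\label{eq:pair}
 q=\frac{2(d+1)}{d-1},\qquad s=\frac d2-\frac dq=\frac d{d+1}.
\end{equation}

Rogers and Villarroya~\cite{RV} determined, apart from endpoints, how much
Sobolev regularity is needed to bound \(\sup_{0<t<1}|U(t)f|\) in
\(L^p(\R^d)\). The endpoint regularity was reached by Beceanu and
Goldberg~\cite{BG} for \(d=3\) and \(6\le p<\infty\), and by Cho, Lee, and
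Li~\cite{CLL} in all dimensions for every \(p\in(2,\infty)\) other than \(q\).
The case \(p=q\) was settled recently by An, Li, and
Wang~\cite[Theorem~1.1]{ALW} and by Lee and Zhao~\cite[Theorem~1.3]{LZ}.
Our purpose is to give a simpler proof of their result.

\begin{theorem}[An--Li--Wang; Lee--Zhao]\label{thm:main}
For all \(d\ge2\) and \(f\in\dot H^s(\R^d)\),
\begin{equation}\label{eq:main}
 \Bigl\|\sup_{t\in\R}|U(t)f|\Bigr\|_{L^q(\R^d)}
 \le C_d\norm{f}_{\dot H^s(\R^d)} .
\end{equation}
\end{theorem}

For general \(f\in\dot H^s\), the supremum refers to the representative of
\(U(t)f(x)\) that is continuous in \(t\) for almost every \(x\). The proof
constructs this representative. The local estimate for \(f\in H^s\) is
contained in \eqref{eq:main}, because
\(\norm{f}_{\dot H^s}\le\norm{f}_{H^s}\).

The factor \(e^{it|\xi|}\) is constant on each sphere \(|\xi|=\rho\).
Hence \(|U(t)f(x)|\) is at most
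\begin{equation}\label{eq:V}
 \V f(x)=(2\pi)^{-d}\int_0^\infty
 \Bigl|\int_{\Sph}e^{i\rho x\cdot\omega}\widehat f(\rho\omega)\dd\sigma(\omega)\Bigr|
 \,\rho^{d-1}\dd\rho ,
\end{equation}
where \(\sigma\) is surface measure. This majorant does not involve \(t\),
and we show that it still obeys the endpoint bound.

\begin{theorem}\label{thm:V}
For all \(d\ge2\) and \(f\in\dot H^s(\R^d)\), we have
\(\norm{\V f}_{L^q(\R^d)}\le C_d\norm{f}_{\dot H^s(\R^d)}\).
\end{theorem}

The reason is that spheres of very different radii interact weakly. Define the
extension operator, its \(L^q\)-normalized dilates, and a fixed cap by
\[
 Eg(x)=\int_{\Sph}e^{ix\cdot\omega}g(\omega)\dd\sigma(\omega),\qquad
 E_\rho g(x)=\rho^{d/q}Eg(\rho x),\qquad
 \Gamma=\{\omega\in\Sph:\omega_d\ge\tfrac12\}.
\]

\begin{proposition}\label{prop:product}
There is \(\delta=\delta(d)>0\) such that, for all \(\rho,\lambda>0\) and all
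\(g,h\in L^2(\Sph)\) supported in \(\Gamma\),
\begin{equation}\label{eq:product}
 \norm{E_\rho g\,E_\lambda h}_{L^{q/2}(\R^d)}
 \le C_d\Bigl(\frac\rho\lambda\Bigr)^{\delta}\norm g_{L^2(\Sph)}\norm h_{L^2(\Sph)} .
\end{equation}
\end{proposition}

Since \(q\) is the Stein--Tomas exponent of \(\Sph\), the Stein--Tomas theorem
gives \eqref{eq:product} with \(\delta=0\). But one of the usual proofs of that
theorem, in which \(x_d\) serves as an evolution variable, bounds \(Eg\) in a
whole segment of mixed norms, with \(L^q\) in its interior. In the norms on one
side of \(L^q\), the size of \(E_\rho g\) scales as a positive power of \(\rho\),
and on the other side as a negative power. Using one norm from each side gives
\eqref{eq:product}.

Both earlier proofs square a Littlewood--Paley expansion and bound
\(\sup_t|U(t)f_N\,U(t)f_M|\) in \(L^{q/2}\) with decay in the ratio of the
frequencies \(M\le N\). Lee and Zhao obtain the decay from Tao's bilinear
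restriction theorem for the cone, together with decoupling when \(d=2\). The
argument of An, Li, and Wang is much more elementary. They apply H\"older's
inequality with two wave Strichartz pairs and then Bernstein's inequality in
\(t\). The second step loses a fixed power of \(N/M\), which the first has to
beat. For this reason they cut the higher annulus into shells of width \(M\)
when \(d\ge3\), choose the exponents in a narrow window, and argue separately
when \(d=2\).

We keep two ideas from this work: expanding the square, as in \cite{ALW,LZ},
and applying H\"older's inequality with two different admissible pairs, as in
\cite{ALW}. The change is to discard \(t\) first and to take the mixed norms in
the \emph{spatial} variables. There is then no loss to beat, so any small
\(\delta>0\) works in every dimension. The Littlewood--Paley decomposition, the
temporal Fourier supports, Bernstein's inequality, the shells and the case
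distinction all disappear. The only decomposition left is a fixed finite
partition of the sphere. In place of the wave Strichartz estimates we use
Lemma~\ref{lem:mixed}, a classical estimate of the same kind, which we prove
in full.

The individual tools are well known. Polar coordinates and the Stein--Tomas
theorem are a standard route to frequency-localized wave estimates with the
time norm inside; see, for example, \cite{BORSS}. Exchanging the roles of a
space variable and time to prove maximal estimates is familiar from Kenig,
Ponce, and Vega~\cite{KPV}. Perturbing exponents in order to sum over scales is
also the idea behind the endpoint argument of Keel and Tao~\cite{KT}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves the mixed-norm estimate.
Proposition~\ref{prop:product} is deduced in Section~\ref{sec:product}, and the
two theorems in Section~\ref{sec:main}. Appendix~\ref{app:range}, which is not
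needed for the proof, compares \eqref{eq:product} with the product estimates of
\cite{ALW,LZ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Sobolev spaces}

We put \(\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x\). As \(0<s<d/2\), we may
regard \(\dot H^s\) as the space of tempered distributions \(f\) with
\(\widehat f\in L^1_{\mathrm{loc}}\) and
\[
 \norm f_{\dot H^s}^2=(2\pi)^{-d}\int_{\R^d}|\xi|^{2s}|\widehat f(\xi)|^2\dd\xi<\infty .
\]
On this space \(U(t)\) is the unitary Fourier multiplier with symbol
\(e^{it|\xi|}\). We split the spatial variable as
\(x=(y,z)\in\R^{d-1}\times\R\). For a function \(F\) on \(\R^d\) we set
\[
 F_z=F(\cdot,z),\qquad
 \norm F_{L^a_zL^r_y}=\Bigl(\int_\R\norm{F_z}_{L^r(\R^{d-1})}^a\dd z\Bigr)^{1/a}.
\]
For functions on the sphere, \(\norm{\cdot}_2\) is the norm of \(L^2(\sigma)\).
Constants implied by \(\lesssim\) depend only on \(d\) and the exponents.

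\subsection{The Stein--Tomas estimate in mixed norms}

Besides the Plancherel and Riesz--Thorin theorems, we use two textbook facts
\cite[Chapter~VIII]{Stein}. The first is the stationary phase bound
\begin{equation}\label{eq:decay}
 |E\chi(x)|\le C_\chi|x|^{-(d-1)/2},\qquad \chi\in C^\infty(\Sph).
\end{equation}
The second is the Hardy--Littlewood--Sobolev inequality on the line:
\begin{equation}\label{eq:HLS}
 \iint_{\R^2}\frac{|\phi(z)|\,|\phi(w)|}{|z-w|^{2/a}}\dd z\dd w
 \le C_a\norm\phi_{L^{a'}(\R)}^2,\qquad 2<a<\infty .
\end{equation}

The case \(a=r=q\) of the next lemma is the Stein--Tomas theorem
\cite{Tomas,Stein} for the cap \(\Gamma\). Neither the lemma nor its proof is
new: this is the standard \(TT^*\) argument for non-endpoint Strichartz
estimates \cite{GV,KT}, with \(z\) as the evolution variable.

\begin{lemma}\label{lem:mixed}
Suppose that
\begin{equation}\label{eq:admissible}
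 2<a,r<\infty,\qquad \frac2a+\frac{d-1}r=\frac{d-1}2 .
\end{equation}
Then \(\norm{Eg}_{L^a_zL^r_y}\lesssim\norm g_2\) for every \(g\in L^2(\Sph)\)
supported in \(\Gamma\).
\end{lemma}

\begin{proof}
Fix a smooth \(\chi\ge0\) on \(\Sph\) that equals \(1\) on \(\Gamma\) and
vanishes where \(\omega_d\le1/4\). Let \(K=E\chi\). Writing the upper hemisphere
as the graph of \(\psi(\eta)=\sqrt{1-|\eta|^2}\), we have
\[
 K_z(y)=\int_{|\eta|<1}e^{iy\cdot\eta}\,e^{iz\psi(\eta)}
        \frac{\chi(\eta,\psi(\eta))}{\psi(\eta)}\dd\eta .
\]
So the Fourier transform of \(K_z\) is bounded uniformly in \(z\), and
convolution with \(K_z\) is uniformly bounded on \(L^2(\R^{d-1})\). By
\eqref{eq:decay}, it also maps \(L^1\) to \(L^\infty\) with norm
\(O(|z|^{-(d-1)/2})\). Since \(\frac{d-1}2(1-\frac2r)=\frac2a\), the
Riesz--Thorin theorem shows that it maps \(L^{r'}\) to \(L^r\) with norm
\(O(|z|^{-2/a})\). For \(F\in C_c^\infty(\R^d)\), this and \eqref{eq:HLS} give
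\begin{align*}
 \int_{\Sph}|\widehat F|^2\chi\dd\sigma
 &=\iint_{\R^2}\langle K_{z-w}*F_w,F_z\rangle_{L^2(\R^{d-1})}\dd z\dd w\\
 &\lesssim\iint_{\R^2}\frac{\norm{F_w}_{L^{r'}}\norm{F_z}_{L^{r'}}}{|z-w|^{2/a}}\dd z\dd w
 \lesssim\norm F_{L^{a'}_zL^{r'}_y}^2 .
\end{align*}
By the Cauchy--Schwarz inequality,
\[
 \Bigl|\int_{\R^d}Eg\,\overline F\dd x\Bigr|
 =\Bigl|\int_\Gamma g\,\overline{\widehat F}\dd\sigma\Bigr|
 \lesssim\norm g_2\norm F_{L^{a'}_zL^{r'}_y},
\]
and the lemma follows by duality.
\end{proof}

\section{A product estimate for two spheres}\label{sec:product}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
By \eqref{eq:pair}, the pair \((a,r)=(q,q)\) satisfies \eqref{eq:admissible}.
Hence, for sufficiently small \(\delta=\delta(d)>0\), so do the two pairs
\((a_\pm,r_\pm)\) defined by
\begin{equation}\label{eq:exponents}
 \frac1{a_\pm}=\frac1q\pm\delta,\qquad
 \frac1{r_\pm}=\frac1q\mp\frac{2\delta}{d-1}.
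\end{equation}
A change of variables and Lemma~\ref{lem:mixed} give
\[
 \norm{E_\rho g}_{L^{a_\pm}_zL^{r_\pm}_y}
 =\rho^{\frac dq-\frac1{a_\pm}-\frac{d-1}{r_\pm}}\norm{Eg}_{L^{a_\pm}_zL^{r_\pm}_y}
 \lesssim\rho^{\pm\delta}\norm g_2 .
\]
Since \(1/a_++1/a_-=1/r_++1/r_-=2/q\), H\"older's inequality in \(y\) and then
in \(z\) yields
\[
 \norm{E_\rho g\,E_\lambda h}_{L^{q/2}}
 \le\norm{E_\rho g}_{L^{a_+}_zL^{r_+}_y}\norm{E_\lambda h}_{L^{a_-}_zL^{r_-}_y}
 \lesssim\rho^{\delta}\lambda^{-\delta}\norm g_2\norm h_2 .\qedhere
\]
\end{proof}

\section{Radial integration and the maximal estimate}\label{sec:main}

For \(f\in\dot H^s\) and \(\rho>0\), put
\(g_\rho(\omega)=\rho^{d-d/q}\widehat f(\rho\omega)\). Because
\(d-d/q=s+d/2\), polar coordinates give
\begin{equation}\label{eq:polar}
 \int_0^\infty\norm{g_\rho}_2^2\,\frac{\mathrm d\rho}\rho
 =(2\pi)^d\norm f_{\dot H^s}^2 .
\end{equation}
In particular \(g_\rho\in L^2(\Sph)\) for almost every \(\rho\). So \eqref{eq:V}
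defines a measurable function with values in \([0,\infty]\), namely
\[
 \V f(x)=(2\pi)^{-d}\int_0^\infty|E_\rho g_\rho(x)|\,\frac{\mathrm d\rho}\rho .
\]

\subsection{Expanding the square}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Partition \(\Sph\) into finitely many Borel sets, each contained in a rotated
copy of \(\Gamma\), and split \(\widehat f\) according to the set containing
\(\xi/|\xi|\). No piece has larger \(\dot H^s\) norm than \(f\). As \(\V\) is
subadditive and commutes with rotations, we may therefore assume that every
\(g_\rho\) is supported in \(\Gamma\).

Write \((\V f)^2\) as a double integral over radii \(\rho\) and \(\lambda\). By
symmetry it is twice the integral over \(\rho=\tau\lambda\) with \(0<\tau<1\).
We apply Minkowski's inequality (note that \(q/2>1\)), then
Proposition~\ref{prop:product}, and then the Cauchy--Schwarz inequality for the
dilation-invariant measure \(\mathrm d\lambda/\lambda\):
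\begin{align*}
 \norm{\V f}_{L^q}^2=\norm{(\V f)^2}_{L^{q/2}}
 &\lesssim\int_0^1\!\int_0^\infty
   \norm{E_{\tau\lambda}g_{\tau\lambda}\,E_\lambda g_\lambda}_{L^{q/2}}
   \,\frac{\mathrm d\lambda}\lambda\,\frac{\mathrm d\tau}\tau\\
 &\lesssim\int_0^1\tau^\delta\int_0^\infty
   \norm{g_{\tau\lambda}}_2\norm{g_\lambda}_2
   \,\frac{\mathrm d\lambda}\lambda\,\frac{\mathrm d\tau}\tau
 \le\frac1\delta\int_0^\infty\norm{g_\lambda}_2^2\,\frac{\mathrm d\lambda}\lambda .
\end{align*}
By \eqref{eq:polar}, this is the required bound.
\end{proof}

\subsection{Return to the half-wave propagator}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:V}, \(\V f(x)<\infty\) for almost every \(x\). For each such
\(x\), the integral
\begin{equation}\label{eq:u}
 u(x,t)=(2\pi)^{-d}\int_0^\infty e^{it\rho}E_\rho g_\rho(x)\,\frac{\mathrm d\rho}\rho
\end{equation}
converges absolutely, is continuous in \(t\), and satisfies
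\(\sup_t|u(x,t)|\le\V f(x)\). Thus \eqref{eq:main} follows from
Theorem~\ref{thm:V} once we know that \(u(\cdot,t)=U(t)f\) for every \(t\).

If \(\widehat f\in L^1\), and in particular if \(f\) is a Schwartz function,
then \eqref{eq:u} is just the definition of \(U(t)f\) in polar coordinates. In
general, let \(\widehat{f^R}=\mathbf 1_{\{|\xi|<R\}}\widehat f\in L^1\), so that
\(U(t)f^R\) is the part of \eqref{eq:u} with \(\rho<R\). As \(R\to\infty\), it
tends to \(u(\cdot,t)\) in \(L^q\) by dominated convergence, with majorant
\(\V f\). It also tends to \(U(t)f\) in \(\dot H^s\). Both limits hold in the
sense of distributions, so they agree.
\end{proof}

\begin{remark}
The maximal bound used only that \(|e^{it\rho}|\le1\). For Schwartz \(f\) we
have \(|m(\sqrt{-\Delta})f|\le\norm m_\infty\V f\) for every bounded measurable
\(m\). Hence \eqref{eq:main} holds, with the same constant, for
\(e^{it\Phi(\sqrt{-\Delta})}\) with any real measurable \(\Phi\).
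\end{remark}

\appendix

\section{The range of \texorpdfstring{\(\delta\)}{delta} and the earlier product estimates}
\label{app:range}

Since \(1/2-1/q=1/(d+1)\), the four exponents in \eqref{eq:exponents} lie in
\((2,\infty)\) for a given \(\delta>0\) exactly when
\begin{equation}\label{eq:range}
 \delta<\min\Bigl\{\frac1q,\ \frac1{d+1},\ \frac{d-1}{2q}\Bigr\}
 =\begin{cases}1/12,&d=2,\\ 1/(d+1),&d\ge3.\end{cases}
\end{equation}
So \eqref{eq:product} holds for all such \(\delta\), with a constant depending
on \(d\) and \(\delta\).

The support condition in Proposition~\ref{prop:product} can also be dropped.
After a finite partition of the sphere, we may suppose that \(g\) and \(h\) are
supported within distance \(1/5\) of unit vectors \(\omega\) and \(\omega'\),
respectively. Replacing \(h\) by \(\overline{h(-\,\cdot)}\) does not change
\(|Eh|\), so we may suppose that \(\omega\cdot\omega'\ge0\). Rotate so that
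\(\omega+\omega'\) points along the positive \(x_d\)-axis. Then
\(\omega_d=\omega'_d\ge1/\sqrt2>1/2+1/5\), and both supports lie in \(\Gamma\).

Now let \(f_1,f_2\in L^2(\R^d)\) have Fourier supports in
\(\{M/2\le|\xi|\le2M\}\) and \(\{N/2\le|\xi|\le2N\}\), where \(0<M\le N\).
Integrating \eqref{eq:product} over these two ranges of radii and using the
Cauchy--Schwarz inequality in each, we get
\[
 \Bigl\|\sup_{t\in\R}|U(t)f_1|\cdot\sup_{t\in\R}|U(t)f_2|\Bigr\|_{L^{q/2}}
 \le\norm{\V f_1\,\V f_2}_{L^{q/2}}
 \lesssim\Bigl(\frac MN\Bigr)^\delta\norm{f_1}_{\dot H^s}\norm{f_2}_{\dot H^s}.
\]
This contains \cite[Proposition~1.3]{ALW}, where \(\delta=1/30\) for \(d=2\) and
\(\delta=1/(d^2-1)\) for \(d\ge3\). It also contains
\cite[Proposition~4.1]{LZ}, whose range of exponents is precisely
\eqref{eq:range}. In those statements the two waves are evaluated at the same
time, whereas here the two times are independent.

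\end{document}
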